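\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\disc}{disc}
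\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}

\title[Conductor-discriminant inequality]{A short proof of the conductor-discriminant inequality for hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Obus and Srinivasan: away from residue characteristic $2$, a hyperelliptic curve with integral equation $y^2=f(x)$ has a regular model whose negative Artin conductor is at most the valuation of the discriminant of the equation. The main point is that blowing up a singular point of the branch divisor always enlarges its ring of global functions, because $H^1(\proj^1,\OO(-e))\neq 0$ for $e\geq 2$. This replaces the local length computations of the earlier proof.
\end{abstract}

\maketitle

\section{Introduction}
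This note derives the conductor-discriminant inequality of Obus and Srinivasan, in its full generality, by counting the terms in an increasing chain of rings.

\subsection{Main theorem}\label{Smain}
Let $\OO_K$ be a discrete valuation ring with fraction field $K$, normalized valuation $\nu_K$, and perfect residue field $k$, where $\cha k\neq 2$. A \emph{regular model} of a smooth projective curve $X/K$ is a regular scheme $\X$, proper and flat over $\OO_K$, with generic fiber $X$. Its \emph{Artin conductor} is given by
\[ -\Art(\X/\OO_K)=\chi(\X_{\ol{k}})-\chi(X_{\ol{K}})+\delta. \]
Here $\chi$ is the $\ell$-adic Euler characteristic and $\delta$ is the Swan conductor of $H^1_{\mathrm{et}}(X_{\ol{K}},\Q_\ell)$. These do not depend on the prime $\ell\neq\cha k$ (for $\delta$, see \cite[Exp.~IX, \S4]{SGA7}). For $f\in\OO_K[x]$, write $\disc'(f)$ for the discriminant of $f$ regarded as a binary form of degree $2\lceil\deg(f)/2\rceil$.

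\begin{theorem}[{\cite[Theorem~1.1]{OS}}]\label{Tmain}
Suppose that $\OO_K$ is Henselian and that $k$ is algebraically closed, with $\cha k\neq 2$. If $f\in\OO_K[x]$ is separable of degree at least $3$, then the hyperelliptic curve $X\colon y^2=f(x)$ has a regular model $\X_f$ with
\begin{equation}\label{Emain}
-\Art(\X_f/\OO_K)\leq\nu_K(\disc'(f)).
\end{equation}
\end{theorem}

As in \cite{OS}, a statement about minimal models follows. Write $\Art(X/K)$ for the Artin conductor of the minimal regular model, and $\Delta_{X/K}$ for the least value of $\nu_K(\disc'(f))$ over all equations $y^2=f(x)$ for $X$ with $f\in\OO_K[x]$.

\begin{corollary}\label{Cminimal}
If $K$ is any discretely valued field whose residue field is perfect and not of characteristic $2$, then $-\Art(X/K)\leq\Delta_{X/K}$ for every hyperelliptic curve $X\to\proj^1_K$ of positive genus.
\end{corollary}

\begin{proof}
Choose $f$ attaining $\Delta_{X/K}$. The minimal regular model commutes with strict Henselization \cite[\S9.3]{LiuBook}, so this base change preserves $\Art(X/K)$ as well as $\nu_K(\disc'(f))$. Theorem~\ref{Tmain} now applies. The model $\X_f$ arises from the minimal one by blowing up closed points \cite[Theorem~9.2.7]{LiuBook}, and each blowup raises $-\Art$ by $1$.
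\end{proof}

\subsection{Related work of other authors}\label{Searlier}
\subsubsection{Small genus}
For elliptic curves, Corollary~\ref{Cminimal} holds with equality; this is the formula of Ogg and Saito \cite{Saito}. Liu \cite{Liu} established the inequality in genus $2$, where it can be strict.

\subsubsection{Arbitrary genus}
Srinivasan treated polynomials that split over an unramified extension \cite{Sri15}, and then over a tame one \cite{Sri19}. The first proof of the general case, by Obus and Srinivasan, went through a long explicit description of a regular model. The final version \cite{OS} uses instead a much shorter induction, which its authors credit to a referee. That is the simplest earlier proof we know of, and the closest to ours. Obus, Srinivasan and Stewart \cite{OSS, Stewart} have since extended its method to tame cyclic covers of $\proj^1$.

\subsection{Summary of proof strategy}\label{Sideas}
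We use the same model as \cite{OS}, the classical canonical resolution of a double cover \cite[III.7]{BHPV}. Starting from $\proj^1_{\OO_K}$, one blows up singular points of the branch divisor until that divisor is regular, and then normalizes in $K(X)$. Let $B_0,\ldots,B_n$ be the successive branch divisors, and let $c$ be the number of vertical components of $B_n$. Take $\deg(f)$ even and put $L=K[x]/(f)$. In \S\ref{Smodels}, which follows \cite[\S2]{OS} in outline, we show that \eqref{Emain} amounts to
\begin{equation}\label{Eintro}
n\leq\length_{\OO_K}(\OO_L/R_f)+c,
\end{equation}
where $R_f\subseteq\OO_L$ is the order attached to the binary form $f$ by Birch and Merriman \cite{BM}. From Wood \cite[\S2.3]{Wood} we borrow the interpretation of elements of $R_f$ as global functions on the zero scheme of the form.

The new step, in \S\ref{Schain}, is to read the right side of \eqref{Eintro} as the length of a single module, and the left side as the number of steps in a filtration. We show that
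\[ R_f\subseteq H^0(B_0,\OO_{B_0})\subsetneq H^0(B_1,\OO_{B_1})\subsetneq\cdots\subsetneq H^0(B_n,\OO_{B_n})=\OO_L\times k^c, \]
with all the strict inclusions coming from one exact sequence (Lemma~\ref{Lkey}).

By comparison, \cite[\S3]{OS} follows the colength of the \emph{sheaf} $\OO_{B_i}$ in its normalization. This number does not always drop, so its change has to be computed. That takes an additivity formula involving intersection numbers, the colength $m(m-1)/2$ of a strict transform (found from an explicit composition series), and separate estimates for even and odd multiplicity $m$. We need none of these, and use in their place the vanishing of $H^1(\Y,\OO_\Y)$ for blowups $\Y$ of $\proj^1_{\OO_K}$. We also need no reduction to monic polynomials and no correction for the content of $f$. The same chain shows that the blowups terminate, so no resolution theorem is assumed.

\begin{example}\label{Ebasic}
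Let $f=\pi\prod_{i=1}^d(x-\alpha_i)$, where $\pi$ is a uniformizer, $d\geq 4$ is even, and the $\alpha_i\in\OO_K$ are distinct modulo $\pi$. Then $B_0$ is the special fiber together with $d$ disjoint sections. Its global functions are the tuples in $\OO_K^d$ whose entries are all congruent modulo $\pi$. Blow up the $d$ crossing points in turn. Each of the first $d-1$ blowups removes one congruence. The last one isolates the vertical component and so adds a factor $k$. Thus $n=d$ and $c=1$, and both sides of \eqref{Emain} equal $2d-2$.
\end{example}

\section*{Notation and conventions}
From here on, $K$ is as in Theorem~\ref{Tmain}. Lengths are taken over $\OO_K$. An effective divisor $D$ is regarded as a closed subscheme, possibly nonreduced, and we set $\Gamma(D)=H^0(D,\OO_D)$. A closed subset of an $\OO_K$-scheme is \emph{vertical} if it is contained in the special fiber.

We use the following standard facts about the blowup $\rho\colon\Y'\to\Y$ of a regular model at a closed point (\cite[\S9.2]{LiuBook}, \cite[Tag~0AGS]{Stacks}). The scheme $\Y'$ is a regular model, the exceptional divisor $E$ is isomorphic to $\proj^1_k$, the sheaf $\OO(E)|_E$ has degree $-1$, and $H^1(\Y',\OO_{\Y'})=H^1(\Y,\OO_\Y)$. By an \emph{$n$-fold blowup} we mean a scheme $\Y$ obtained from $\proj^1_{\OO_K}$ by $n\geq 0$ such steps. Every vertical prime divisor on $\Y$ is then isomorphic to $\proj^1_k$, and
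\[ \chi(\Y_k)=n+2,\qquad H^1(\Y,\OO_\Y)=0. \]

\section{The discriminant and regular models}\label{Smodels}
If $f$ has odd degree $d-1$, choose $a\in\OO_K$ with $f(a)\neq0$ and replace $f$ by $x^df(a+1/x)$. On binary forms of degree $d$ this is a substitution in $\GL_2(\OO_K)$, so it changes neither $X$ nor $\nu_K(\disc'(f))$. The following therefore costs no generality.

\begin{assumption}\label{Aeven}
We have $f=a_0x^d+a_1x^{d-1}+\cdots+a_d$ with $a_0\neq0$ and $d$ even. In particular, $\disc'(f)=\disc(f)$.
\end{assumption}

The algebra $L=K[x]/(f)$ is a product of separable field extensions of $K$, say $r$ of them. Let $\OO_L$ be the integral closure of $\OO_K$ in $L$. It is free of rank $d$ over $\OO_K$, and we write $\Delta_{L/K}$ for the valuation of its discriminant.

\begin{defn}\label{Dbranch}
The \emph{branch divisor} $B$ on an $n$-fold blowup $\Y$ is the sum of the prime divisors along which $f$ has odd order. We write $c(B)$ for the number of vertical \emph{connected} components of $B$.
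\end{defn}

Since $d$ is even, the generic fiber of $B$ is $\Spec L$. By properness $\Gamma(B)$ is finite over $\OO_K$, so restriction to the generic fiber is a map $\Gamma(B)\to\OO_L$. Following \cite{BM}, let $R_f\subseteq L$ be the $\OO_K$-span of $1$ and
\[ \zeta_j=a_0x^j+a_1x^{j-1}+\cdots+a_{j-1}x\qquad(1\leq j\leq d-1). \]

\begin{lemma}[{cf.\ \cite[\S2]{Wood}}]\label{Llattice}
Let $B_0$ be the branch divisor on $\proj^1_{\OO_K}$. The image of $\Gamma(B_0)\to\OO_L$ contains $R_f$, and $\lambda:=\length(\OO_L/R_f)$ satisfies
\[ \nu_K(\disc(f))=2\lambda+\Delta_{L/K}. \]
\end{lemma}

\begin{proof}
The function $\zeta_j$ is regular on $\Spec\OO_K[x]$, and $\zeta_j-x^{j-d}f$ is regular on $\Spec\OO_K[1/x]$. On the overlap $f$ vanishes along $B_0$, so the two glue to an element of $\Gamma(B_0)$.

The basis $1,x,\ldots,x^{d-1}$ of $L$ has discriminant $\disc(f/a_0)$. The passage to $1,\zeta_1,\ldots,\zeta_{d-1}$ is triangular with determinant $a_0^{d-1}$, so $R_f$ has discriminant $a_0^{2d-2}\disc(f/a_0)=\disc(f)$. Passing from $\OO_L$ to a sublattice of colength $\lambda$ adds $2\lambda$ to the valuation of the discriminant.
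\end{proof}

The next two propositions are known (see \cite[Theorem~11.3]{DDMM} and \cite[\S2]{OS}). We include proofs to keep the argument self-contained.

\begin{prop}\label{Pswan}
We have $\delta=\Delta_{L/K}-d+r$.
\end{prop}

\begin{proof}
The absolute Galois group $G$ of $K$ equals its inertia subgroup, and it has $r$ orbits on the set $\Omega$ of roots of $f$. The permutation representation $\Q^\Omega$ has Artin conductor $\Delta_{L/K}$ \cite[VI, \S2, Corollary to Proposition~4]{Serre}, hence Swan conductor $\Delta_{L/K}-(d-r)$. The Swan conductor of a representation $V$ is $\int_0^\infty\codim V^{G^u}\,du$, and for $u>0$ the ramification group $G^u$ has only finite quotients of odd order. Take $\ell=2$ and $T=H^1_{\mathrm{et}}(X_{\ol{K}},\Z_2)$. It is enough to see that the $G^u$-invariants have the same codimension in $T\otimes\Q_2$ as in $\Q^\Omega$.

The kernel of $\GL(T)\to\GL(T/2T)$ is pro-$2$, so $G^u$ acts on $T$ through a finite group of odd order. By averaging, the codimension can be computed in $T/2T$. This is the $2$-torsion of the Jacobian, which is the space of vectors in $\F_2^\Omega$ with sum zero, modulo constant vectors \cite[\S6]{PS}. It differs from $\F_2^\Omega$ by two trivial composition factors, and taking $G^u$-invariants is exact. The codimension is therefore $d-\#(\Omega/G^u)$, as it is for $\Q^\Omega$.
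\end{proof}

\begin{prop}\label{Partin}
Let $\Y$ be an $n$-fold blowup whose branch divisor $B$ is a regular scheme. Then the normalization $\X$ of $\Y$ in $K(X)$ is a regular model of $X$, and
\[ -\Art(\X/\OO_K)=2\bigl(n-c(B)\bigr)+\Delta_{L/K}. \]
\end{prop}

\begin{proof}
The map $\X\to\Y$ is finite, since $K(X)/K(x)$ is separable. The local ring $A$ of $\Y$ at a closed point is factorial, so $f$ is a square in $K(x)$ times a local equation $h\in A$ for $B$. If $h$ is a unit, then $A[z]/(z^2-h)$ is \'etale over $A$. If not, then $A$ has maximal ideal $(h,t)$ for some $t$, as $B$ is regular, and $A[z]/(z^2-h)$ is local with maximal ideal $(z,t)$. Either way this ring is regular, so it is the normalization of $A$ in $K(X)$. Thus $\X$ is regular.

We also see that $\X\to\Y$ is \'etale of degree $2$ away from $B$, and that the reduced preimage of $B$ maps isomorphically to $B$. Additivity of the compactly supported Euler characteristic and the tame Riemann--Hurwitz formula give
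\[ \chi(\X_k)=2\chi(\Y_k)-\chi(B_k),\qquad \chi(X_{\ol{K}})=4-d. \]
Being regular, $B$ is the disjoint union of $c(B)$ copies of $\proj^1_k$ and $r$ integral schemes finite over $\OO_K$. Each of the latter has one closed point, because $\OO_K$ is Henselian. So $\chi(B_k)=2c(B)+r$, and
\[ -\Art(\X/\OO_K)=2(n+2)-(2c(B)+r)-(4-d)+\delta. \]
Now substitute the value of $\delta$ from Proposition~\ref{Pswan}.
\end{proof}

\begin{remark}\label{Rreduction}
By Lemma~\ref{Llattice} and Proposition~\ref{Partin}, Theorem~\ref{Tmain} follows once we have an $n$-fold blowup whose branch divisor $B$ is regular and satisfies
\begin{equation}\label{Ecount}
n\leq\lambda+c(B).
\end{equation}
\end{remark}

\section{Proof of inequality (\ref{Ecount})}\label{Schain}

\subsection{Preliminary lemmas}
In both lemmas, $\Y$ is any $n$-fold blowup and $B$ is its branch divisor.

\begin{lemma}\label{Lkernel}
The kernel of $\Gamma(B)\to\OO_L$ is $k^{c(B)}$.
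\end{lemma}

\begin{proof}
The scheme $B$ is reduced, and a global function is constant on each of its vertical irreducible components. So each vertical connected component contributes a factor $k$. On any other connected component, a function in the kernel vanishes on the nonvertical irreducible components, and then on all of them by connectedness.
\end{proof}

\begin{lemma}\label{Lkey}
Let $\rho\colon\Y'\to\Y$ be the blowup at a point where $B$ is not regular, and let $B'$ be the branch divisor on $\Y'$. Then $\rho$ maps $B'$ onto $B$, and $\rho^*\colon\Gamma(B)\to\Gamma(B')$ is injective but not surjective.
\end{lemma}

\begin{proof}
The exceptional divisor $E$ occurs in $\rho^*B$ with coefficient at least $2$. As $B'$ is the reduced divisor congruent to $\rho^*B$ modulo $2$, we have
\[ B'=\rho^*B-eE\quad\text{for some } e\geq2. \]
So $B'$ maps onto the reduced scheme $B$, which gives injectivity. Moreover $B'+E\leq\rho^*B$, so $\rho^*$ factors through the restriction $\Gamma(B'+E)\to\Gamma(B')$. We show that even this map is not surjective.

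The kernel of $\OO_{B'+E}\to\OO_{B'}$ is $\OO(-B')|_E\cong\OO(eE)|_E\cong\OO_{\proj^1_k}(-e)$. Hence there is an exact sequence
\[ \Gamma(B'+E)\longrightarrow\Gamma(B')\longrightarrow H^1(\proj^1_k,\OO(-e))\longrightarrow H^1(\Y',\OO_{B'+E}). \]
Coherent sheaves on $\Y'$ have no $H^2$, since $\Y'$ is projective over $\OO_K$ with one-dimensional fibers \cite[III, Corollary~11.2]{Hartshorne}. So the last term is a quotient of $H^1(\Y',\OO_{\Y'})=0$. The third term is nonzero because $e\geq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmain}}
Put $\Y_0=\proj^1_{\OO_K}$. As long as the branch divisor $B_i$ on $\Y_i$ is not regular, let $\Y_{i+1}$ be the blowup of $\Y_i$ at a nonregular point of $B_i$. Such a point is closed, since $B_i$ is reduced of dimension one.

\begin{prop}\label{Pchain}
Whenever $\Y_n$ is defined, we have $n\leq\lambda+c(B_n)$ and $c(B_n)\leq\lambda+1$.
\end{prop}

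\begin{proof}
Let $R_i$ be the image of $\Gamma(B_i)\to\OO_L$. These maps are compatible with pullback, so Lemma~\ref{Llattice} gives
\[ R_f\subseteq R_0\subseteq R_1\subseteq\cdots\subseteq R_n\subseteq\OO_L, \]
and at most $\lambda$ of the inclusions are strict. By Lemma~\ref{Lkey}, $\Gamma(B_i)$ grows strictly at each step. So the kernel $k^{c(B_i)}$ of Lemma~\ref{Lkernel} never shrinks, and it grows whenever the image does not. Thus $c(B_n)\geq n-\lambda$.

For the second bound, suppose that the exceptional divisor of $\Y_{i+1}\to\Y_i$ lies in $B_{i+1}$. Then $B_{i+1}$ is, as a set, the full preimage of $B_i$ under a closed map with connected fibers. So $c(B_{i+1})=c(B_i)$, which forces $R_i\neq R_{i+1}$. This happens at most $\lambda$ times. Allowing for the original special fiber, $B_n$ has at most $\lambda+1$ vertical irreducible components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
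By Proposition~\ref{Pchain}, the process stops at some $n\leq2\lambda+1$, and then $B_n$ is regular. Let $\X_f$ be the normalization of $\Y_n$ in $K(X)$. Proposition~\ref{Partin}, Proposition~\ref{Pchain} and Lemma~\ref{Llattice} show that $\X_f$ is a regular model with
\[ -\Art(\X_f/\OO_K)=2\bigl(n-c(B_n)\bigr)+\Delta_{L/K}\leq2\lambda+\Delta_{L/K}=\nu_K(\disc'(f)).\qedhere \]
\end{proof}

\end{document}
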